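# Optimal moment-based uncertainty relations for arbitrary norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The uncertainty relation for position and momentum moments of arbitrary orders is shown to hold, with the optimal Euclidean constant, when position is measured in any norm and momentum in the dual norm. Only inner-product norms attain this constant. The bound also carries a state-dependent factor, at least one, that strengthens even the optimal Euclidean relation. An explicit lower bound for the constant is derived which is asymptotically exact for small orders, for large orders and in large dimension. The results are applied to central potentials, including hydrogenic and oscillator-like systems.

## I. Introduction

Uncertainty relations limit how well the position and the momentum of a quantum system can be localized together. Those written in terms of moments are of particular interest, because moments describe physical observables. The oldest is the Heisenberg–Kennard inequality [1], which in $d$ dimensions and with $\hbar=1$ is $\langle r^2\rangle\langle p^2\rangle\ge d^2/4$.

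Hirschman [2] and Angulo [3] reached arbitrary orders $a,b>0$ through the Shannon entropy. Zozor, Portesi, Sánchez-Moreno and Dehesa [4] improved their constant by means of Rényi entropies, obtaining

$$\langle r^a\rangle^{2/a}\langle p^b\rangle^{2/b}\ge \mathcal C_d(a,b). \tag{1}$$

Here $\mathcal C_d$ is a maximum over the Rényi index. For equal orders it reduces to Angulo's value,

$$\mathcal C_d(a,a)=e^2\Big(\frac{d}{ae}\Big)^{4/a}\Big(\frac{\Gamma(1+d/2)}{\Gamma(1+d/a)}\Big)^{4/d}. \tag{2}$$

These authors noted that (1) is not sharp, and left open its refinement for central potentials.

Busch, Lahti and Werner [5,6] later expressed the optimal constant $\mathcal K_d(a,b)$ through the ground-state energy of $|\mathbf p|^b+|\mathbf x|^a$. Apart from special cases, this energy has to be found numerically, as in [5,7]. Beckner's logarithmic inequality [8] gives the order-independent bound $4e^{2\psi(d/4)}$, with $\psi$ the digamma function. A 2026 review [9] reports that good analytical bounds are still missing for $a=b>2$, even when $d=1$.

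All of this concerns the Euclidean norm. Other norms are natural for anisotropic systems, and the framework of [6] allows them. For such norms, Cramér–Rao methods [10] and anisotropic gradient inequalities [11] have been used, but a non-Euclidean norm of $\nabla\Psi$ does not define a moment of the momentum density. The entropic method extends to any norm through moment–entropy inequalities [12], with a volume factor multiplying the same non-sharp constant. Non-sharp concentration estimates for a convex body and its polar are given in [13].

In this work, $\mathcal C_d$ is replaced by $\mathcal K_d$ for every pair of dual norms, and is further multiplied by a factor that measures the anisotropy of the state. We also bound $\mathcal K_d$ explicitly and find its large-order asymptotics. Section II reviews the tools, and Section III states the results. Section IV treats central potentials, and Section V concludes. The proofs are in the appendices.

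## II. Euclidean moment relations: a brief review

A state is a normalized $\Psi\in L^2(\mathbb R^d)$, with momentum wavefunction
$$\widehat\Psi(\mathbf p)=(2\pi)^{-d/2}\int\Psi(\mathbf x)e^{-i\mathbf x\cdot\mathbf p}\,d\mathbf x .$$
We write $|\cdot|$ for the Euclidean norm. In an auxiliary space $\mathbb R^n$, position and momentum are called $\mathbf y$ and $\mathbf k$. The optimal Euclidean constant is

$$\mathcal K_n(a,b)=\inf\ \langle|\mathbf y|^a\rangle^{2/a}\langle|\mathbf k|^b\rangle^{2/b}\ \ge\ \mathcal C_n(a,b),$$

the infimum being over all states on $\mathbb R^n$. Let $\kappa_n$ be the infimum over radial states.

By Bochner's relation [14, Ch. IV], the Fourier transform acts on states of angular momentum $j$ in dimension $n$ as it does on radial states in dimension $n+2j$. The moments of a general state are averages over these sectors, and the set $\{(X,Y):X^{2/a}Y^{2/b}\ge\kappa\}$ is convex. Hence

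$$\mathcal K_n=\inf_j\kappa_{n+2j}, \tag{3}$$

where $j\ge0$, with only $j=0,1$ when $n=1$.

Two other classical results are needed.

- **Paley–Wiener–Schwartz theorem** [15, Thm. 7.3.1]. An entire function on $\mathbb C^n$ bounded by $C(1+|\mathbf y|)^Ne^{P|\operatorname{Im}\mathbf y|}$ has its Fourier transform supported in $|\mathbf k|\le P$.
- **Babenko–Beckner inequality** on $\mathbb R$ [16]. For $1\le q\le\infty$, set $1/s=1/2+1/(2q)$ and $1/s'=1/2-1/(2q)$. Then
$$\|\widehat\chi\|_{L^{s'}}^2\le\mathcal B_q\|\chi\|_{L^s}^2,\qquad \mathcal B_q=(2\pi)^{-1/q}\,s^{1/s}\,(s')^{-1/s'}. \tag{4}$$
In particular, $\mathcal B_1=1/(2\pi)$ and $\mathcal B_\infty=1$.

## III. The moment-based uncertainty relation for dual norms

From now on $\|\cdot\|$ is any norm on $\mathbb R^d$, and
$$r=\|\mathbf x\|,\qquad p=\|\mathbf p\|_*=\max_{\|\mathbf x\|\le1}\mathbf x\cdot\mathbf p .$$
The method has four steps.

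1. Restrict $\Psi$ to each line through the origin, and turn the restriction into a state on a Euclidean space.
2. Show that this preserves the distribution of $r$ and can only lower that of $p$.
3. Apply the optimal Euclidean relation to each line separately, and average over the lines.
4. Bound the Euclidean constant by applying (4) in the variable $\log r$, after a suitable change of unknown.

Step 1 borrows from the Fourier proof of the Blaschke–Santaló inequality by Bianchi and Kelly [17]. They restrict even band-limited functions to lines and lift them to radial functions; related liftings appear in [18]. What is added here is a comparison of the whole momentum distribution, for arbitrary states.

### A. Main result

Let $\Sigma=\{\boldsymbol\omega:\|\boldsymbol\omega\|=1\}$, and define the measure $\sigma$ on $\Sigma$ by $d\mathbf x=r^{d-1}dr\,d\sigma(\boldsymbol\omega)$. Put

$$m_a(\boldsymbol\omega)=\int_{\mathbb R}|u|^{a+d-1}|\Psi(u\boldsymbol\omega)|^2du,\qquad d\mu=\tfrac12m_0\,d\sigma,\qquad R_a=(m_a/m_0)^{1/a}.$$

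Thus $\mu$ is the probability law of the line on which the particle is found, and $R_a^a$ is the conditional moment of $r$ on that line. The *anisotropy factor* is

$$\mathcal A=\Big(\int R_a^{\,a}\,d\mu\Big)^{2/a}\Big(\int R_a^{-b}\,d\mu\Big)^{2/b}.$$

By the power-mean inequality, $\mathcal A\ge1$, with equality only if $R_a$ is constant $\mu$-almost everywhere.

We say that $\Psi$ is *of class $l$* if
$$\int_{p\le P}Q(\mathbf p)\widehat\Psi(\mathbf p)\,d\mathbf p=0$$
for all $P>0$ and all polynomials $Q$ of degree less than $l$. Every state is of class 0, and every odd state is of class 1. For the Euclidean norm, a state containing only angular momenta $\ge l$ is of class $l$.

**Theorem 1.** *For every norm, all $a,b>0$, and every state of class $l$ with finite moments,*

$$\boxed{\ \langle r^a\rangle^{2/a}\langle p^b\rangle^{2/b}\ \ge\ \mathcal A\;\mathcal K_{d+2l}(a,b).\ } \tag{5}$$

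*The constant is optimal for the Euclidean norm (with $d\ge2$ if $l\ge1$). If the norm does not come from an inner product, the infimum of the left-hand side over class $l$ is strictly larger than $\mathcal K_{d+2l}(a,b)$.*

The case $l=0$ covers all states and strengthens (1). The theorem follows from a comparison that does not involve the orders.

**Theorem 2.** *Let $\Psi$ be of class $l$, and let $n=d+2l$. For $\mu$-almost every $\boldsymbol\omega$ there is a state $\Phi_{\boldsymbol\omega}$ on $\mathbb R^n$ in which $|\mathbf y|$ has the conditional law of $r$ on the line $\mathbb R\boldsymbol\omega$. These states satisfy*

$$\Pr\nolimits_\Psi(p>P)\ \ge\ \int\Pr\nolimits_{\Phi_{\boldsymbol\omega}}(|\mathbf k|>P)\,d\mu(\boldsymbol\omega)\qquad\text{for all }P>0. \tag{6}$$

*Equality for all $P$ is possible only for an inner-product norm.*

Both theorems are proved in Appendices A and B.

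### B. An explicit bound for the constant

Set $c=a+b$, $\theta=b/c$ and $\tau=ab/c$, and define

$$\phi_n(t)=\log2+\operatorname{Re}\psi\Big(\frac n4+\frac{it}2\Big),\qquad w(t)=\frac1{2\pi}\log\Big(1+\frac{\sin^2\pi\theta}{\sinh^2(\pi t/c)}\Big),$$

$$W_n=\exp(-w*\phi_n),\qquad S(u)=\frac1{\theta e^{au}+(1-\theta)e^{-bu}},$$

where $*$ is convolution on $\mathbb R$. One has $\|S\|_{L^\infty}=1$ and, with $B$ the beta function,
$$\|S\|_{L^q}=\frac{[B(q\theta,q(1-\theta))/c]^{1/q}}{\theta^\theta(1-\theta)^{1-\theta}} .$$

**Theorem 3.** *For all $a,b>0$ and $n\ge1$,*

$$\mathcal K_n(a,b)\ \ge\ \mathcal E_n(a,b):=\sup_{1\le q\le\infty}\big(\mathcal B_q\,\|S\|_{L^q}\|W_n\|_{L^q}\big)^{-2/\tau}\ >\ 4e^{2\psi(n/4)}. \tag{7}$$

*With $\epsilon_n=\frac12\sum_{j\ge0}(j+n/4)^{-3}$, the error satisfies*

$$0\le\log\frac{\mathcal K_n}{\mathcal E_n}\le\min\Big\{\sqrt{(a+b)\epsilon_n},\ 3(\pi^2\epsilon_n)^{1/3}\Big\}. \tag{8}$$

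*When $c\to\infty$ with $\theta$ and $n$ fixed,*

$$\mathcal K_n^{\tau/2}\sim\mathcal E_n^{\tau/2}\sim\frac{2\pi\,\theta^\theta(1-\theta)^{1-\theta}}{\Gamma(n/2)}\Big(\frac{c\sin\pi\theta}{\pi}\Big)^{n/2}(c\,\xi_\theta)^\tau, \tag{9}$$

*where*
$$\log\xi_\theta=\frac1{\pi\theta(1-\theta)}\int_0^\infty\log\Big(1+\frac{\sin^2\pi\theta}{\sinh^2\pi y}\Big)\log y\,dy .$$

The proof is in Appendices C and D. By (8), $\mathcal E_n$ is within a universal factor of the optimum, and it becomes exact as $a,b\to0$. Since $\epsilon_n\sim4/n^2$, the ratio $\mathcal K_n/\mathcal E_n$ also tends to 1 as $n\to\infty$, uniformly in the orders.

For equal orders and the Euclidean norm, (9) gives

$$\min_\Psi\ \langle r^a\rangle\langle p^a\rangle\sim\frac{\pi^2}{\Gamma(d/2)^2}\Big(\frac{2a}\pi\Big)^d(\xi a)^a,\qquad \xi=\frac{2^{4/3}}{A_G^{12}}\approx0.1273, \tag{10}$$

where $A_G$ is the Glaisher–Kinkelin constant. For $d=1$, the case discussed in [7,9], the minimum is therefore asymptotic to $2a(\xi a)^a$. Gaussians give asymptotically $2(a/2e)^a$, which is exponentially larger. As a consistency check, letting $\theta\to0$ formally in (9), with $n=1$ and $b=2m$, gives $\sqrt{8\pi m}\,(2m/e)^{2m}$. This is the known asymptotics of the lowest clamped eigenvalue of order $2m$ on $[-1,1]$ [19].

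By contrast, (2) tends to zero as $a\to0$ and stays bounded as $a\to\infty$, whereas $\mathcal E_d(a,a)\sim\xi^2a^2$. The gain $\mathcal E_d(a,a)/\mathcal C_d(a,a)$ is thus unbounded in both limits.

## IV. Application to central potential problems

### A. General central potentials

Take the Euclidean norm. A bound state of angular momentum $l$ is of class $l$, so, whatever the potential,

$$\langle r^a\rangle^{2/a}\langle p^b\rangle^{2/b}\ge\mathcal K_{d+2l}\ge\max\{\mathcal C_{d+2l},\mathcal E_{d+2l}\}. \tag{11}$$

This is a refinement of the kind asked for in [4]. In this case the shift $d\to d+2l$ also follows from Bochner's relation, and for $a=b=2$ it gives the known bound $(l+d/2)^2$ [20]. By (8), the explicit bound in (11) is asymptotically optimal as $l\to\infty$, uniformly in $a$ and $b$.

Theorem 2 also covers potentials that are central for another norm. Let $T\ge0$ be nondecreasing, and suppose that $T(|\mathbf k|)+V(|\mathbf y|)\ge E_0$ on $\mathbb R^{d+2l}$. Applying this to each $\Phi_{\boldsymbol\omega}$ and using (6) gives

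$$\langle T(p)\rangle+\langle V(r)\rangle\ge E_0 \tag{12}$$

for every state of class $l$ for which both expectations are finite. Every Euclidean energy bound of this form therefore holds for all pairs of dual norms.

For example, step functions $T$ and $V$ give
$$\Pr(r\le R)+\Pr(p\le P)\le1+\sqrt{\lambda_d(RP)},$$
where $\lambda_d(RP)$ is the largest concentration eigenvalue for Euclidean balls of radii $R$ and $P$ [21]. This replaces the volume estimate used in [13] by the best constant valid for all norms.

### B. Hydrogenic systems

For $n\ge2$, the ground-state energy of $|\mathbf k|^2/2-Z/|\mathbf y|$ is $-2Z^2/(n-1)^2$. Inserting it in (12) and optimizing over $Z$ gives
$$\langle p^2\rangle\ge\Big(l+\frac{d-1}2\Big)^2\langle r^{-1}\rangle^2 .$$
This extends Bargmann's Euclidean inequality [20] to all norms.

In the Euclidean case, the nodeless hydrogenic state of angular momentum $l$ has, up to scaling and with $n=d+2l>b-2$,
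$$\langle r^a\rangle=\frac{\Gamma(n+a)}{2^a\Gamma(n)},\qquad \langle p^b\rangle=\frac{\Gamma(\frac{n+b}2)\Gamma(\frac{n-b}2+1)}{\Gamma(\frac n2)\Gamma(\frac n2+1)} .$$
For fixed orders and $l\to\infty$, its uncertainty product is asymptotic to $n^2/4$. So is $4e^{2\psi(n/4)}$. These states thus saturate (11) asymptotically, while their ratio to the bound (1) diverges.

### C. Oscillator-like systems

The nodeless states of the isotropic oscillator have $\langle r^a\rangle=\langle p^a\rangle=\Gamma(\frac{n+a}2)/\Gamma(\frac n2)$. They too saturate (11) as $l\to\infty$.

Anisotropic oscillators show the role of $\mathcal A$ for the Euclidean norm. For a Gaussian ground state with position covariance $M^2$, the substitution $\mathbf x=M\mathbf z$ gives
$$\mathcal A=\big(\mathbb E|M\mathbf e|^a\big)^{2/a}\big(\mathbb E|M\mathbf e|^{-b}\big)^{2/b},$$
with $\mathbf e$ uniform on the unit sphere. Take $M=\operatorname{diag}(1,\delta,\dots,\delta)$, $d\ge2$ and $b\ge1$. Then $\mathcal A\to\infty$ as $\delta\to0$. The right-hand side of (5) can therefore exceed the optimal state-independent constant by an arbitrarily large factor.

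## V. Discussion and conclusions

Relation (5) shows that inner-product norms allow the least uncertainty for every pair of orders, and that no other norm does as well. It strengthens the optimal Euclidean relation through the factor $\mathcal A$. Equations (7)–(9) supply an explicit constant with controlled error, together with the exact large-order behavior of the minimum.

Some questions remain. We have no closed form for $\mathcal K_n$ at general orders. We do not claim that $\mathcal E_n>\mathcal C_n$ everywhere, since $\mathcal C_n$ is already exact at $a=b=2$; in practice one takes the larger of the two. For a specified non-Euclidean norm, the size of the excess over $\mathcal K_n$ is not determined here. Finally, (11) accounts for the angular momentum but not for the number of radial nodes.

## Appendix A: Reduction to lines

### 1. Construction of the states $\Phi_{\boldsymbol\omega}$

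Let $n=d+2l$, $\Omega_n=2\pi^{n/2}/\Gamma(n/2)$ and $\Psi_\pm(\mathbf x)=\frac12[\Psi(\mathbf x)\pm(-1)^l\Psi(-\mathbf x)]$. For $(\boldsymbol\omega,\mathbf y)\in\Sigma\times\mathbb R^n$, define

$$(J\Psi)(\boldsymbol\omega,\mathbf y)=\frac1{\sqrt{\Omega_n}\,|\mathbf y|^l}\Big[\Psi_+(|\mathbf y|\boldsymbol\omega)+\sqrt n\,\frac{y_1}{|\mathbf y|}\,\Psi_-(|\mathbf y|\boldsymbol\omega)\Big].$$

On the Euclidean unit sphere, the first coordinate has mean $0$ and mean square $1/n$. Hence, for $u>0$,

$$u^{n-1}\int_{|\mathbf e|=1}|J\Psi(\boldsymbol\omega,u\mathbf e)|^2d\mathbf e=\tfrac12u^{d-1}\big(|\Psi(u\boldsymbol\omega)|^2+|\Psi(-u\boldsymbol\omega)|^2\big). \tag{A1}$$

Integration over $u$ gives $\|J\Psi(\boldsymbol\omega,\cdot)\|_{L^2}^2=m_0(\boldsymbol\omega)/2$. Since $\sigma$ is even, $J$ is a linear isometry from $L^2(\mathbb R^d)$ into $L^2(\Sigma\times\mathbb R^n)$.

Set $\Phi_{\boldsymbol\omega}=(2/m_0)^{1/2}J\Psi(\boldsymbol\omega,\cdot)$. By (A1), $|\mathbf y|$ has the required law in this state.

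### 2. Comparison of the momentum distributions

Let $\Pi_P$ be the orthogonal projector onto $p\le P$. Let $\widetilde\Pi_P$ be the projector onto $|\mathbf k|\le P$, acting on the variable $\mathbf y$. We claim that

$$\widetilde\Pi_PJ\Pi_P\Psi=J\Pi_P\Psi. \tag{A2}$$

The function $\varphi=\Pi_P\Psi$ is entire. Because $\Psi$ is of class $l$, all derivatives of $\varphi$ of order less than $l$ vanish at the origin. By duality, $|\boldsymbol\omega\cdot\mathbf p|\le P$ on the support of $\widehat\varphi$, so
$$|\varphi(z\boldsymbol\omega)|\le Ce^{P|\operatorname{Im}z|},\qquad z\in\mathbb C .$$

Consequently, $z^{-l}\varphi_+(z\boldsymbol\omega)$ and $z^{-l-1}\varphi_-(z\boldsymbol\omega)$ are even entire functions obeying a bound of the same form. Write them as $h_+(z^2)$ and $h_-(z^2)$. Then

$$J\varphi(\boldsymbol\omega,\mathbf y)=\Omega_n^{-1/2}\Big[h_+\Big(\sum_jy_j^2\Big)+\sqrt n\,y_1\,h_-\Big(\sum_jy_j^2\Big)\Big]$$

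extends to an entire function of $\mathbf y\in\mathbb C^n$. If $z^2=\sum_jy_j^2$, then

$$2(\operatorname{Im}z)^2=|z^2|-\operatorname{Re}z^2\le\sum_j\big(|y_j|^2-\operatorname{Re}y_j^2\big)=2|\operatorname{Im}\mathbf y|^2 .$$

The extension is therefore bounded by $C'(1+|\mathbf y|)e^{P|\operatorname{Im}\mathbf y|}$. It is square integrable on $\mathbb R^n$ for almost every $\boldsymbol\omega$, and the Paley–Wiener–Schwartz theorem proves (A2).

From (A2) and the isometry of $J$,
$$\langle J\Pi_P\Psi,\widetilde\Pi_PJ\Psi\rangle=\langle J\Pi_P\Psi,J\Psi\rangle=\|\Pi_P\Psi\|_{L^2}^2 .$$
Expanding a square now yields

$$\|\widetilde\Pi_PJ\Psi\|_{L^2}^2-\|\Pi_P\Psi\|_{L^2}^2=\|\widetilde\Pi_PJ\Psi-J\Pi_P\Psi\|_{L^2}^2\ge0. \tag{A3}$$

The two terms on the left are $\int\Pr_{\Phi_{\boldsymbol\omega}}(|\mathbf k|\le P)\,d\mu$ and $\Pr_\Psi(p\le P)$. This proves (6).

### 3. The moment relation

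Multiply (6) by $bP^{b-1}$ and integrate over $P$. Using the definition of $\mathcal K_n$ for each $\Phi_{\boldsymbol\omega}$, we get

$$\langle p^b\rangle\ge\int\langle|\mathbf k|^b\rangle_{\Phi_{\boldsymbol\omega}}\,d\mu\ge\mathcal K_n^{b/2}\int R_a^{-b}\,d\mu. \tag{A4}$$

Since $\langle r^a\rangle=\int R_a^a\,d\mu$, this is (5).

## Appendix B: Optimality and cases of equality

### 1. Equality in (6) forces an inner product

Suppose that (6) is an equality for all $P$. By (A3), $Jv(p)\Psi=v(|\mathbf k|)J\Psi$ for every compactly supported step function $v$. By uniform approximation, the same holds for $v(u)=u^{2m}\mathbf 1_{u\le P}$.

Fix $P$ with $\Pi_P\Psi\ne0$, and put $\varphi_m=p^{2m}\Pi_P\Psi$. These functions are entire and, by the same approximation, vanish to order at least $l$ at the origin. They satisfy
$$J\varphi_{m+1}=-\Delta_{\mathbf y}J\varphi_m .$$

Expand $\varphi_m=\sum_{j\ge l}Q_{m,j}$ in homogeneous polynomials of degree $j$. For $i\ge1$,
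$$\Delta|\mathbf y|^{2i}=2i(2i+n-2)|\mathbf y|^{2i-2},\qquad \Delta\big(y_1|\mathbf y|^{2i}\big)=2i(2i+n)\,y_1|\mathbf y|^{2i-2}.$$
Comparing Taylor coefficients in $\mathbf y$ gives $Q_{m+1,j}(\boldsymbol\omega)=-\beta_jQ_{m,j+2}(\boldsymbol\omega)$ for $j\ge l$, with constants $\beta_j>0$. This holds almost everywhere on $\Sigma$, hence everywhere by continuity. By homogeneity,

$$Q_{m,j+2}(\mathbf x)=-\beta_j^{-1}\|\mathbf x\|^2\,Q_{m+1,j}(\mathbf x). \tag{B1}$$

The nonzero square-integrable function $\varphi_0$ is not a polynomial, so infinitely many $Q_{0,j}$ are nonzero. Thus (B1) shows that $\|\mathbf x\|^2=D_1/D_2$ for coprime polynomials $D_1,D_2$.

Iterating (B1), $Q_{0,j+2m}$ is a nonzero constant times $\|\mathbf x\|^{2m}Q_{m,j}$. Take $j\in\{l,l+1\}$. For arbitrarily large $m$, it follows that $D_2^m$ divides a nonzero polynomial of degree at most $l+1$. Hence $D_2$ is constant and $\|\mathbf x\|^2$ is a quadratic form. This completes the proof of Theorem 2.

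### 2. The optimal constant

For the Euclidean norm and $l=0$, optimality in (5) follows from the definition of $\mathcal K_d$ and from $\mathcal A\ge1$. For $d\ge2$, class $l$ contains every sector of angular momentum $l+j$, where the infimum is $\kappa_{d+2l+2j}$. Optimality then follows from (3).

For any norm, class $l$ is closed in $L^2$ and invariant under dilations. Rescale a minimizing sequence so that $\langle r^a\rangle=1$. Then $\langle p^b\rangle$ is bounded, so the sequence is precompact in $L^2$ by Rellich's criterion [22, Thm. XIII.65]. By Fatou's lemma, a limit point attains the infimum.

If the norm has no inner product, (6) is strict for this minimizer at some $P$. Both sides are continuous in $P$, so it is strict on an interval. The first inequality in (A4) is then strict, which completes the proof of Theorem 1.

## Appendix C: Derivation of the explicit bound

The Mellin transform is a standard tool for scale-invariant Fourier inequalities [8,23]. Absorbing boundary weights into a zero-free holomorphic function is a classical Hardy-space device. Related strip problems and factorizations appear in [24].

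### 1. Properties of $W_n$

Put $\nu=n/2-1$. Gauss's integral for the digamma function gives

$$\phi_n(t)-\phi_n(0)=\int_0^\infty\frac{e^{-\nu k}}{\sinh k}(1-\cos kt)\,dk\ \ge0, \tag{C1}$$

$$\phi_{n+2}(t)-\phi_n(t)=\int_0^\infty\frac{e^{-(n-1)k/2}}{\cosh(k/2)}\cos kt\,dk\ \ge0 .$$

The second inequality holds because $e^{-(n-1)|k|/2}$ and $1/\cosh(k/2)$ are positive-definite functions. Thus $W_{n+2}\le W_n$ and $\mathcal E_{n+2}\ge\mathcal E_n$. By (3), it suffices to prove $\kappa_n\ge\mathcal E_n$ for every $n$.

Let $\mathcal G(x,t)\ge0$ be the Dirichlet Green function of the strip $-b/2<x<a/2$, with $-\Delta\mathcal G=\delta_{(0,0)}$. Mapping the strip onto a half-plane gives $2\mathcal G(0,t)=w(t)$. Solving instead by Fourier transformation in $t$ gives

$$\tilde w(k):=\int w(t)e^{ikt}dt=\frac2{k\,[\coth(ak/2)+\coth(bk/2)]},\qquad 0<\tilde w(k)\le\tilde w(0)=\tau .$$

From (C1) and $\epsilon_n=\int_0^\infty k^2e^{-\nu k}/\sinh k\,dk$, we obtain

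$$0\le\log\frac{W_n(0)}{W_n(t)}=\int_0^\infty\frac{e^{-\nu k}}{\sinh k}\,\tilde w(k)(1-\cos kt)\,dk\le\frac{\tau\epsilon_nt^2}2. \tag{C2}$$

In particular, the choice $q=\infty$ gives
$$\mathcal E_n\ge W_n(0)^{-2/\tau}=\exp\Big(\frac2\tau\int w\phi_n\Big)>e^{2\phi_n(0)},$$
which is the last inequality in (7).

### 2. Change of unknown

Let $f$ be a radial function on $\mathbb R^n$ and $g$ its Fourier transform. Set
$$N_0=\int_0^\infty|f|^2y^{n-1}dy,\quad N_r=\int_0^\infty|f|^2y^{n+a-1}dy,\quad N_p=\int_0^\infty|g|^2k^{n+b-1}dk .$$
Let $F(z)=\int_0^\infty f(y)y^{n/2-1+z}dy$, and define $G$ likewise from $g$. Plancherel's theorem gives

$$\int_0^\infty|f|^2y^{n+2x-1}dy=\frac1{2\pi}\int|F(x+it)|^2dt. \tag{C3}$$

First take $f$ to be $e^{-y^2/2}$ times a polynomial in $y^2$. Such functions are dense for the norm $(N_0+N_r+N_p)^{1/2}$. Indeed, Schwartz functions are dense, and their Hermite expansions converge in the Schwartz topology.

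Each such $f$ is a polynomial in $\mathsf D=-(y\partial_y+n/2)$ applied to the Gaussian. The operator $\mathsf D$ multiplies $F$ by $z$ and anticommutes with the Fourier transform. Hence, for a polynomial $E$,

$$F(z)=\Gamma_n(z)E(z),\qquad G(z)=\Gamma_n(z)E(-z),\qquad \Gamma_n(z)=2^{z/2}\Gamma\Big(\frac n4+\frac z2\Big). \tag{C4}$$

By density and unitarity, the relation $G(it)/\Gamma_n(it)=F(-it)/\Gamma_n(-it)$ characterizes all radial Fourier pairs in $L^2$.

The function $U(x,t)=\log|\Gamma_n(|x|+it)|$ is harmonic for $x\ne0$, and $\partial_xU$ jumps by $\phi_n(t)$ across $x=0$. Define
$$U_1(x,t)=\int\mathcal G(x,t-t')\phi_n(t')\,dt' .$$
Then $U+U_1$ is harmonic throughout the strip. The function $U_1$ is continuous on the closed strip and vanishes on its edges. It is bounded below and is $O(\log(2+|t|))$, uniformly in $x$.

There is therefore a zero-free holomorphic function $\Theta$ on the strip with $|\Theta|=e^{U+U_1}$. Its modulus satisfies

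$$|\Theta(\tfrac a2+it)|=|\Gamma_n(\tfrac a2+it)|,\quad |\Theta(-\tfrac b2+it)|=|\Gamma_n(\tfrac b2+it)|,\quad W_n(t)|\Theta(it)|^2=|\Gamma_n(it)|^2 .$$

By Stirling's formula, $H=\Theta E$ decays exponentially in $|t|$, uniformly in the strip. By Cauchy's theorem,
$$\chi(u)=\frac1{2\pi}\int H(x+it)e^{-(x+it)u}dt$$
does not depend on $x$. Apply Plancherel's theorem at $x=0$ and as $x$ tends to either edge. With (C3) and (C4), this gives

$$N_0=\int W_n|\widehat\chi|^2dt,\qquad N_r=\int e^{au}|\chi|^2du,\qquad N_p=\int e^{-bu}|\chi|^2du. \tag{C5}$$

Conversely, every $\chi$ for which the last two integrals are finite arises from a radial function satisfying (C5). To see this, put $H(z)=\int e^{zu}\chi\,du$ and $E=H/\Theta$, and define $F,G$ by (C4). Since $U_1$ is bounded below,
$$|F(z)|\le C|H(z)|\quad(0\le\operatorname{Re}z<a/2),\qquad |G(z)|\le C|H(-z)|\quad(0\le\operatorname{Re}z<b/2).$$
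Thus $F$ and $G$ have bounded $L^2$ norms on vertical lines. By the Paley–Wiener theorem for strips, they are Mellin transforms of functions $f$ and $g$, which form a Fourier pair by (C4). At the outer edges, $|F(z)/H(z)|$ and $|G(z)/H(-z)|$ tend boundedly to 1, while $H$ converges in $L^2$. This gives (C5) again.

### 3. The lower bound

Apply Hölder's inequality, then (4), then Hölder's inequality again. For any real $u_0$,

$$N_0\le\|W_n\|_{L^q}\|\widehat\chi\|_{L^{s'}}^2\le\mathcal B_q\|W_n\|_{L^q}\|\chi\|_{L^s}^2\le\mathcal B_q\|W_n\|_{L^q}\|S\|_{L^q}\int\frac{|\chi(u)|^2}{S(u-u_0)}\,du .$$

The last integral equals $\theta e^{-au_0}N_r+(1-\theta)e^{bu_0}N_p$. Its minimum over $u_0$ is
$$N_r^\theta N_p^{1-\theta}=\big(N_r^{2/a}N_p^{2/b}\big)^{\tau/2}.$$
Taking $N_0=1$ and using density proves $\kappa_n\ge\mathcal E_n$, and hence (7).

## Appendix D: Accuracy of the explicit bound

### 1. Uniform error estimates

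Take $\|\chi\|_{L^2}=1$ in (C5). Jensen's inequality and (C2) give
$$\log N_0\ge\log W_n(0)-\tfrac12\tau\epsilon_n\|\chi'\|_{L^2}^2 .$$
Also, $\mathcal K_n\le N_r^{2/a}N_p^{2/b}N_0^{-2/\tau}$ and $\mathcal E_n\ge W_n(0)^{-2/\tau}$. Therefore

$$\log\frac{\mathcal K_n}{\mathcal E_n}\le\frac2a\log N_r+\frac2b\log N_p+\epsilon_n\|\chi'\|_{L^2}^2 .$$

If $\chi$ is the square root of a centered Gaussian density of variance $v$, the right-hand side is $cv+\epsilon_n/(4v)$. If $\chi\propto\cos(\pi u/L)$ on $|u|\le L/2$ and vanishes elsewhere, it is at most $2L+\pi^2\epsilon_n/L^2$. Minimizing over $v$ and $L$ proves (8).

### 2. Large orders

Choose $\chi=S$. Then
$$N_r^\theta N_p^{1-\theta}\le\theta N_r+(1-\theta)N_p=\|S\|_{L^1}.$$
By scaling, $|\widehat S(t)|^2=\|S\|_{L^1}^2\Lambda(t/c)/(2\pi)$. Here $\Lambda$ is continuous, depends only on $\theta$, and satisfies $0\le\Lambda\le\Lambda(0)=1$. Together with the case $q=1$ of (7), this gives

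$$\frac{\|S\|_{L^1}}{2\pi}\int W_n(t)\Lambda(t/c)\,dt\le\mathcal K_n^{-\tau/2}\le\mathcal E_n^{-\tau/2}\le\frac{\|S\|_{L^1}}{2\pi}\int W_n(t)\,dt. \tag{D1}$$

As $c\to\infty$, $k\tilde w(k)$ increases to 1 for each $k>0$. By (C2) and Malmstén's integral for $\log\Gamma$, the ratio $W_n(t)/W_n(0)$ decreases to $|\Gamma(n/4+it/2)|^2/\Gamma(n/4)^2$. For fixed $c$, one has $W_n(t)=O(|t|^{-\tau})$, which is integrable once $\tau>1$. By dominated convergence, both integrals in (D1) are asymptotic to

$$\frac{W_n(0)}{\Gamma(n/4)^2}\int\Big|\Gamma\Big(\frac n4+\frac{it}2\Big)\Big|^2dt=W_n(0)\,\frac{2\pi\,2^{-\nu}\,\Gamma(n/2)}{\Gamma(n/4)^2}. \tag{D2}$$

It remains to estimate $W_n(0)$. Write $\phi_n(t)=\log|t|+\eta(t)$. The function $\eta$ is integrable, being logarithmic at $0$ and $O(t^{-2})$ at infinity. By scaling,
$$\int w(t)\log|t|\,dt=\tau\log(c\,\xi_\theta).$$

Put $X=c\sin(\pi\theta)/\pi$. The difference $w(t)-\frac1{2\pi}\log(1+X^2/t^2)$ is a bounded continuous function of $t/c$ that vanishes at $0$. Hence

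$$\int w\eta\,dt=\frac1{2\pi}\int\eta(t)\log\Big(1+\frac{X^2}{t^2}\Big)dt+o(1). \tag{D3}$$

Let $I(z)=2\log\Gamma_n(z)-z\log z+z$. Its derivative is logarithmic at $0$ and $O(1/|z|)$ at infinity, so it lies in the Hardy space $H^2$ of the right half-plane. Moreover, $\operatorname{Re}I'(it)=\eta(t)$. Poisson's formula gives
$$I'(x)=\frac1\pi\int\frac{x\,\eta(t)}{x^2+t^2}\,dt,\qquad x>0 .$$
Integrating over $0<x<X$ identifies the main term of (D3) as $I(X)-I(0)$. By Stirling's formula, this equals
$$\nu\log(X/2)+\log2\pi-2\log\Gamma(n/4)+o(1).$$
Therefore
$$W_n(0)\sim(c\,\xi_\theta)^{-\tau}\,(X/2)^{-\nu}\,\frac{\Gamma(n/4)^2}{2\pi}.$$

Insert this in (D2) and (D1), with $\|S\|_{L^1}=[X\theta^\theta(1-\theta)^{1-\theta}]^{-1}$. The result is (9), which completes the proof of Theorem 3.

Finally, take $\theta=1/2$ and expand $\log\coth\pi y=2\sum_{j\text{ odd}}e^{-2\pi jy}/j$. With $\gamma_E$ Euler's constant,

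$$\log\xi_{1/2}=-\frac8{\pi^2}\sum_{j\text{ odd}}\frac{\gamma_E+\log2\pi j}{j^2}=\frac{\log2}3-12\log A_G .$$

The last step uses $\zeta'(2)/\zeta(2)=\gamma_E+\log2\pi-12\log A_G$. Squaring (9), with $c=2a$, $\tau=a/2$ and $\xi=2\xi_{1/2}$, gives (10).
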